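# Singular reduction for Manin pairs and quasi-symplectic groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reduction theorem of Li-Bland and Ševera, and its later extensions to strong Dirac maps and 1-shifted Lagrangians, assume that the moment map meets the reduction level cleanly and that the quotient is a manifold. We remove both assumptions when the residual symmetry acts properly on the level set. In the exact case the quotient is a stratified symplectic space, locally isomorphic to the symplectic quotient of a representation of a compact group. The ambient group need not be compact, nor the ambient groupoid proper. We also treat partial reduction, the Poisson case, and the holomorphic local normal form.

## 1. Introduction

### Previous results

Let a quadratic Lie algebra $\mathfrak d$ act on $N$ with coisotropic stabilizers, let $\mathfrak h\subset\mathfrak d$ be a Lagrangian subalgebra, and let
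$$R:(\mathbb TM,TM)\dashrightarrow(\mathfrak d,\mathfrak h)\times N$$
be a morphism of Manin pairs over $\mu:M\to N$. Let $\mathfrak c\subset\mathfrak d$ be a coisotropic subalgebra and $S\subset N$ a $\mathfrak c$-invariant submanifold. Put
$$\mathfrak k=\mathfrak h\cap\mathfrak c^\perp,\qquad \mathfrak d'=\mathfrak c/\mathfrak c^\perp,\qquad \mathfrak h'=(\mathfrak h\cap\mathfrak c)/\mathfrak k .$$
Li-Bland and Ševera [LŠ, Theorems 1.1, 3.1, 3.2] work under two hypotheses.

* **(r1)** The $\mathfrak c^\perp$-orbits in $S$ are the fibres of a surjective submersion $\nu:S\to N'$.
* **(r2)** The map $\mu$ meets $S$ cleanly, and the $\mathfrak k$-orbits in $\mu^{-1}(S)$ are the fibres of a submersion onto a manifold.

They show that $\mu^{-1}(S)/\mathfrak k$ carries a morphism of Manin pairs to $(\mathfrak d',\mathfrak h')\times N'$. It is exact if $R$ is exact and $\mathfrak c$ is transitive on $S$. If in addition $\mathfrak c$ is Lagrangian, (r1) is automatic and the quotient is symplectic. This gives the symplectic structures on their moduli spaces for quilted surfaces. But (r2) typically fails at reducible connections.

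More general reduction theorems are due to Crooks–Mayrand [CM], Bălibanu–Mayrand [BM] and Mayrand [Ma]; see also [MT, ABC]. The most general ones, in [BM, Ma], again assume a clean intersection and a smooth quotient.

Singular quotients are understood in the following cases.

* For $\mathfrak g^*$-valued moment maps they are stratified symplectic spaces, by Sjamaar–Lerman [SL] and Bates–Lerman [BL].
* Moment maps with values in a compact group reduce locally to that case [Hu, Je, AMM].
* Zung [Zu] linearized *proper* quasi-symplectic groupoids. Mol [Mo] proved a normal form for Hamiltonian actions of a symplectic groupoid that is *proper at the moment value*, and a stratification theorem for reduction of proper symplectic groupoid actions *at an orbit*.
* In algebraic geometry there are étale local structure theorems at points with reductive stabilizer [AHR, Pa]. For representation varieties there is the quadraticity theorem of Goldman–Millson [GM].

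### New results

**Theorem 1.** *Let $R$ be exact, let $\mathfrak c$ be transitive on $S$, and assume (r1). Let $K$ be a connected Lie group with Lie algebra $\mathfrak k$, to which the actions of $\mathfrak k$ on $M$, $S$ and $\mathfrak d\times N$ integrate. Put $Z=M\times_NS=\mu^{-1}(S)$.*

1. *Near a point with compact stabilizer $B$, the space $Z$ is the product of a vector space and the zero set of the quadratic moment map of a symplectic representation of $B$.*
2. *If $K$ acts properly on $Z$, then $Z/K$ is Whitney stratified by stabilizer type. Every stratum carries an exact morphism of Manin pairs to $(\mathfrak d',\mathfrak h')\times N'$.*
3. *If moreover $\mathfrak c$ is Lagrangian, then $Z/K$ is a stratified symplectic space, locally isomorphic to symplectic quotients of representations of compact groups.*

*When (r2) also holds, the structure is that of [LŠ].*

Thus properness replaces (r2), just as in the passage from Marsden–Weinstein to Sjamaar–Lerman reduction.

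Theorem 1 is a special case of Theorem 2 below, which applies to reduction along any 1-shifted Lagrangian in any quasi-symplectic groupoid. Theorem 3 removes cleanness and smoothness from Poisson reduction along 1-coisotropics. To my knowledge these three theorems are new. I claim no novelty for the algebraic instances of the holomorphic statement in Theorem 2.

In this generality the residual symmetry is a groupoid that acts only on the singular set $Z$, and the ambient groupoid need not be linearizable. The key step is Lemma 5: every compact subgroup of an isotropy group of an *arbitrary* Lie groupoid extends to a local action.

## 2. The general theorems

Manifolds, including spaces of arrows, are Hausdorff and second countable. A map on a subset of a manifold is *smooth* if it extends smoothly near each point. A function on a quotient is smooth if its pullback is.

For a Lie groupoid write $\delta=t^*-s^*$. Lie algebroids and Lie algebras are defined by right-invariant vector fields, and $\rho$ denotes the anchor. For a multiplicative 2-form $\Omega$, let $\sigma_\Omega(\xi)$ be the pullback of $\iota_\xi\Omega$ to the units. In particular $\sigma_{\delta\beta}(\xi)=\iota_{\rho\xi}\beta$. As in [LŠ], the bracket twisted by a closed 3-form $\eta$ is
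$$[\![v+\alpha,w+\beta]\!]=[v,w]+L_v\beta-\iota_wd\alpha+\iota_v\iota_w\eta .$$

Let $E$ be an $\eta$-twisted Dirac structure on $N$. A *Hamiltonian $E$-space* is a manifold $M$ with a map $\mu:M\to N$ and a 2-form $\omega$ such that $d\omega=\mu^*\eta$ and, at every point, the formula
$$\{(w,\alpha):\iota_w\omega=\mu^*\alpha\}\longrightarrow E,\qquad (w,\alpha)\mapsto(d\mu\,w,\alpha) \tag{2.1}$$
defines a bijection. This is the same as an exact morphism of Manin pairs, written in a splitting [LŠ, §3.3].

**Definition.** A *reduction datum* consists of twisted Dirac manifolds $(N,\eta,E)$ and $(N',\eta',E')$ together with (D1)–(D3), subject to (D4).

* **(D1)** A Lie groupoid $\mathcal G\rightrightarrows N$ with a multiplicative 2-form $\Omega$ such that $d\Omega=\delta\eta$.
* **(D2)** A Hamiltonian $E$-space $(M,\omega,\mu)$ with an action of $\mathcal G$ along $\mu$, such that $\delta\omega=\mathrm{pr}_{\mathcal G}^*\Omega$ on $\mathcal G\ltimes M$.
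* **(D3)** A Lie groupoid $\mathcal K\rightrightarrows S$ with algebroid $A$, a morphism $j:\mathcal K\to\mathcal G$, a $\mathcal K$-invariant map $\nu:S\to N'$, and $\gamma\in\Omega^2(S)$, such that $\delta\gamma=j^*\Omega$ and $d\gamma=j^*\eta-\nu^*\eta'$.
* **(D4)** For $y\in S$ put
$$C_y=\{(v,\alpha,\alpha')\in T_yS\oplus T^*_{j(y)}N\oplus T^*_{\nu(y)}N':(dj\,v,\alpha)\in E,\ \iota_v\gamma=j^*\alpha-\nu^*\alpha'\}.$$
The maps $\xi\mapsto(\rho\xi,\sigma_\Omega(j\xi),0)$ and $(v,\alpha,\alpha')\mapsto(d\nu\,v,\alpha')$ form an exact sequence $0\to A_y\to C_y\to E'_{\nu(y)}\to0$.

For example, let $\mathcal G$ be a quasi-symplectic groupoid, $M$ a Hamiltonian $\mathcal G$-space [Xu], and $N'$ a point. Then (D3) and (D4) say exactly that $(j,\gamma)$ is a 1-shifted Lagrangian [Ma, §3.1]. A nontrivial $N'$ allows partial reduction.

The groupoid $\mathcal K$ acts on $Z=M\times_NS$. Let $\pi:Z\to\bar Z=Z/\mathcal K$ be the quotient map, and put $\varpi=\omega-\gamma\in\Omega^2(M\times S)$.

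For $z=(m_0,y_0)\in Z$, let $B$ be the stabilizer of $z$, and put
$$\mathsf T=\{(w,v)\in T_{m_0}M\oplus T_{y_0}S:d\mu\,w=dj\,v\},\qquad V=\mathsf T/\rho_z(A_{y_0}).$$
Here $\rho_z:A_{y_0}\to\mathsf T$ is the infinitesimal action, whose kernel is the Lie algebra $\mathfrak b$ of $B$. By Lemma 4, $\varpi$ induces a form $\omega_V$ on $V$. The group $B$ acts on $V$ by differentiating the action of local bisections through its elements. A change of bisection alters the result only by an element of $\rho_z(A_{y_0})$. Define
$$\Phi_V:V\to\mathfrak b^*,\qquad\Phi_V^\xi(x)=\tfrac12\,\omega_V(\xi x,x).$$

**Theorem 2.** *Consider any reduction datum.*

**(a)** *If $B$ is compact, the germ of $Z$ at $z$ is diffeomorphic to the germ of $(A_{y_0}/\mathfrak b)\times\Phi_V^{-1}(0)$ at $0$. The intersection of $\mu$ and $j$ is clean near $z$ if and only if $\mathfrak b$ acts trivially on $V$.*

**(b)** *If the datum is holomorphic and $B$ is reductive, these germs are isomorphic as possibly non-reduced complex spaces.*

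*In the smooth case, suppose now that $\mathcal K$ acts properly on $Z$.*

**(c)** *The space $\bar Z$ is Hausdorff. A neighbourhood of $\pi(z)$ is diffeomorphic to a neighbourhood of $[0]$ in $\Phi_V^{-1}(0)/B$, by a map preserving stabilizers.*

**(d)** *The connected components of the sets on which the stabilizer has a fixed isomorphism type form a Whitney stratification of $\bar Z$. Each stratum $\Lambda$ has a unique 2-form $\omega_\Lambda$ such that*
$$(\pi\circ f)^*\omega_\Lambda=f^*\varpi$$
*for every smooth map $f$ from a manifold into $\pi^{-1}(\Lambda)$. With the map induced by $\nu$, it is a Hamiltonian $E'$-space.*

**(e)** *If $N'$ is a point, $\bar Z$ is a stratified symplectic space: the strata are symplectic, and their brackets make $C^\infty(\bar Z)$ a Poisson algebra. The map in (c) is an isomorphism of stratified symplectic spaces.*

For the Poisson case, let $N'$ be a point. Replace $\omega$ and $\gamma$ by Dirac structures $L_M$ and $L_S$, twisted by $\mu^*\eta$ and $j^*\eta$. Assume that all their presymplectic leaves $M^\circ$ and $S^\circ$ are invariant, and that each pair of leaves gives a reduction datum, with groupoid $\mathcal K|_{S^\circ}$. For source-connected groupoids, this holds for a Hamiltonian action on a Dirac manifold and a 1-coisotropic in the sense of [Ma]. Indeed, the conditions there restrict to (D2)–(D4) on leaves. Write $Z^\circ=M^\circ\times_NS^\circ$.

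**Theorem 3.** *In this setting suppose that $\mathcal K$ acts properly on $Z$. Then $\bar Z$ is partitioned by the stratified symplectic spaces $\bar Z^\circ$, and $C^\infty(\bar Z)$ has a unique Poisson bracket making all the inclusions $\bar Z^\circ\to\bar Z$ Poisson. Near $\pi(z)$, the space $\bar Z$ is Poisson isomorphic to $\Phi^{-1}(0)/B$, for a Poisson $B$-manifold $X$ with an ordinary equivariant moment map $\Phi:X\to\mathfrak b^*$.*

We use the following form of the theorem of Sjamaar and Lerman [SL, §§2, 3, 6]. Let a compact group $B$ act on a symplectic manifold with equivariant moment map $\Phi$. The orbit type pieces of $\Phi^{-1}(0)$ are submanifolds, and the symplectic form descends to symplectic forms on their quotients. The components of these quotients form a Whitney stratification of $\Phi^{-1}(0)/B$. The bracket of invariant functions restricts to the bracket of each stratum.

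## 3. Linear algebra

**Lemma 4.** *At any $z\in Z$:*

1. *$\{(d\nu\,x,\alpha'):x\in\mathsf T,\ \iota_x\varpi=\nu^*\alpha'\text{ on }\mathsf T\}=E'$.*
2. *$\ker(\varpi|_{\mathsf T})\cap\ker d\nu=\rho_z(A_{y_0})$.*
3. *The map $\xi\mapsto\sigma_\Omega(j\xi)$ is an isomorphism from $\mathfrak b$ onto the annihilator of $\operatorname{im}d\mu+\operatorname{im}dj$.*

*Proof.* Let $\hat C$ be the space of triples $(x,\alpha,\alpha')$ with $x=(w,v)\in\mathsf T$ and
$$\iota_w\omega=\mu^*\alpha,\qquad\iota_v\gamma=j^*\alpha-\nu^*\alpha'.$$
By (2.1), forgetting $w$ is a bijection $\hat C\to C_{y_0}$. By (D2), the generating vector $w$ of $j\xi$ satisfies $\iota_w\omega=\mu^*\sigma_\Omega(j\xi)$. So (D4) becomes an exact sequence
$$0\to A_{y_0}\to\hat C\to E'\to0,$$
whose first map is $\xi\mapsto(\rho_z\xi,\sigma_\Omega(j\xi),0)$.

The annihilator of $\mathsf T$ consists of the covectors $(\mu^*\alpha,-j^*\alpha)$. Hence $\iota_x\varpi=\nu^*\alpha'$ holds on $\mathsf T$ if and only if $(x,\alpha,\alpha')\in\hat C$ for some $\alpha$. This gives (1) and (2). Finally, $\alpha$ annihilates $\operatorname{im}d\mu+\operatorname{im}dj$ if and only if $(0,\alpha,0)\in\hat C$. This gives (3). ∎

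## 4. Compact isotropy subgroups act locally

The next lemma is a smooth analogue of the slice theorem of [AHR]. It is a partial linearization of non-proper groupoids, a possibility raised in [Zu].

**Lemma 5.** *Let $j:\mathcal K\to\mathcal G$ be any morphism of Lie groupoids, over $S\to N$. Let $B$ be a compact subgroup of the isotropy group of $y_0\in S$. There are an orthogonal representation $W$ of $B$, a subrepresentation $W_0$, a ball $U\subset W$ about $0$, and smooth morphisms*
$$\lambda:B\ltimes U_0\to\mathcal K,\qquad\kappa:B\ltimes U\to\mathcal G,\qquad\text{where }U_0=U\cap W_0,$$
*such that $\lambda(b,0)=b$ and $\kappa|_{B\ltimes U_0}=j\lambda$. The base map $\lambda_0$ is an open embedding, and the base map $\kappa_0$ is a submersion.*

*Proof.* **Step 1: a space on which $B$ acts.** Let $\mathcal H\rightrightarrows H_0$ be a Lie groupoid and $h$ a smooth homomorphism from $B$ to the isotropy group of a point $p$. Let $P(\mathcal H)$ be the set of continuous maps $F:B\times B\to\mathcal H$ satisfying
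$$F(a,b)F(b,c)=F(a,c).$$
The group $B$ acts by $(bF)(a,a')=F(ab,a'b)$, and fixes $F_0(a,b)=h(ab^{-1})$. Put $\epsilon(F)=s(F(1,1))$. The arrow $F(b,1)$ goes from $\epsilon(F)$ to $\epsilon(bF)$, and $(bF)(a,1)F(b,1)=F(ab,1)$. Hence
$$B\ltimes P(\mathcal H)\to\mathcal H,\qquad(b,F)\mapsto F(b,1) \tag{4.1}$$
is a groupoid morphism over $\epsilon$.

**Step 2: $P(\mathcal H)$ is a Banach manifold near $F_0$.** Embed a neighbourhood $O$ of $h(B)$ in some $\mathbb R^k$. Choose a complementary subbundle $\mathcal N$ to $\ker ds$ in $O\times\mathbb R^k$. The map
$$\mathcal N\to\mathbb R^k\times H_0,\qquad(g,v)\mapsto(g+v,s(g))$$
is injective on the zero section and a local diffeomorphism along it. So it is a diffeomorphism near the compact set $h(B)$. Inverting it gives a smooth map $r$ with values in $O$, defined near $h(B)\times\{p\}$, such that
$$s(r(x,u))=u,\qquad r(g,s(g))=g .$$

Extend $s$ smoothly to a neighbourhood of $1_p$ in $\mathbb R^k$. For $F$ near $F_0$ in the Banach space $C(B\times B,\mathbb R^k)$, put
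$$f(a)=r\big(F(a,1),s(F(1,1))\big),\qquad(\mathcal RF)(a,b)=f(a)f(b)^{-1}.$$
The map $\mathcal R$ is smooth, because it is a bounded linear map followed by pointwise composition with a smooth finite-dimensional map. It takes values in $P(\mathcal H)$ and is the identity on $P(\mathcal H)$ near $F_0$.

Take $F_0$ as origin, and let $\Pi=d\mathcal R_{F_0}$, a bounded projection. Following Cartan [Ca], put $\chi=\Pi\mathcal R+(1-\Pi)(1-\mathcal R)$. Then $d\chi_{F_0}=1$ and $\chi\mathcal R=\Pi\chi$. So $P(\mathcal H)$ is a submanifold near $F_0$, with tangent space $\mathcal T(\mathcal H)=\operatorname{im}\Pi$.

The action of $B$ on $C(B\times B,\mathbb R^k)$ is linear, isometric and strongly continuous. It preserves $\mathcal T(\mathcal H)$. Thus $\bar\Pi x=\int_Bb\Pi b^{-1}x\,db$ defines a bounded equivariant projection onto $\mathcal T(\mathcal H)$. The map $F\mapsto\bar\Pi(F-F_0)$ is an equivariant chart, and we use it to identify $P(\mathcal H)$ near $F_0$ with $\mathcal T(\mathcal H)$ near $0$.

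The map $\epsilon$ is a submersion at $F_0$, since it has the local section $u\mapsto\big[(a,b)\mapsto r(h(a),u)\,r(h(b),u)^{-1}\big]$.

**Step 3: finite-dimensional subspaces.** First take $\mathcal H=\mathcal K$, with $h$ the inclusion. For $g\in s^{-1}(y_0)$ near the unit, $gF_0g^{-1}$ is a fixed point of $B$ lying over $t(g)$. So some subspace of $\mathcal T(\mathcal K)^B$ is mapped isomorphically onto $\rho(A_{y_0})$ by $d\epsilon$.

At each $b\in B$ we have
$$ds^{-1}(\rho A_{y_0})=\ker ds+\ker dt=dt^{-1}(\rho A_{y_0}).$$
By (4.1), the subspace $d\epsilon^{-1}(\rho A_{y_0})$ is therefore $B$-invariant. It is closed and of finite codimension, so it has an invariant complement by averaging. Let $W_0$ be the sum of this complement and the fixed subspace chosen above. Then $d\epsilon:W_0\to T_{y_0}S$ is an isomorphism.

Next take $\mathcal H=\mathcal G$ and $h=j|_B$. By the Peter–Weyl theorem, the finite-dimensional invariant subspaces of $\mathcal T(\mathcal G)$ have dense union. Choose one, $W_1$, that surjects onto $T_{j(y_0)}N$.

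Composition with $j$ gives a smooth equivariant map $j_*:P(\mathcal K)\to P(\mathcal G)$ near $F_0$. Put $W=W_0\oplus W_1$, and map a small invariant ball $U\subset W$ to $P(\mathcal G)$ by $(w_0,w_1)\mapsto j_*(w_0)+w_1$, using the charts. This map is equivariant, so (4.1) gives $\kappa$. The inclusion $U_0\to P(\mathcal K)$ gives $\lambda$ in the same way. They have all the stated properties, except that so far they are only known to be continuous, and smooth for each fixed $b$.

**Step 4: joint smoothness.** A continuous action of a Lie group by diffeomorphisms of a finite-dimensional manifold is smooth [MZ, §5.2]. Apply this to the action $b(u,g)=(bu,\kappa(b,u)g)$ on the manifold $\{(u,g)\in U\times\mathcal G:\kappa_0(u)=t(g)\}$. Taking $g$ to be a unit shows that $\kappa$ is smooth. The same argument applies to $\lambda$. ∎

For a form $\Theta$ on $B\times U$, write $\Theta_b$ for its pullback to the slice $\{b\}\times U$.

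**Lemma 6.** *Let $U$ be a ball about $0$ in an orthogonal representation of a compact group $B$. Let $\Theta$ be a multiplicative 2-form on $B\ltimes U$ with $d\Theta=\delta\eta_U$, where $\eta_U$ is a closed 3-form. There are $\beta\in\Omega^2(U)$ and an equivariant map $\phi:U\to\mathfrak b^*$ with $\phi(0)=0$ such that*
$$d\beta=\eta_U,\qquad\Theta_b=b^*\beta-\beta,\qquad\sigma_\Theta(\xi)=\iota_{\xi_U}\beta+d\phi^\xi .$$

*Proof.* Multiplicativity gives $\Theta_{ab}=b^*\Theta_a+\Theta_b$. So $\beta_1=-\int_B\Theta_a\,da$ satisfies $\Theta_b=b^*\beta_1-\beta_1$. Since $d\Theta_b=b^*\eta_U-\eta_U$, the closed form $\eta_U-d\beta_1$ is invariant. Let $\beta$ be the sum of $\beta_1$ and an invariant primitive of this form.

The form $\Theta'=\Theta-\delta\beta$ is closed and multiplicative, and it vanishes on all slices. The flow of the right-invariant vector field of $\xi$ permutes the slices, so Cartan's formula gives $d\sigma_{\Theta'}(\xi)=0$. Let $\phi^\xi$ be the primitive of $\sigma_{\Theta'}(\xi)$ vanishing at $0$.

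In $B\ltimes U$ we have $(bab^{-1},bu)=(b,au)(a,u)(b^{-1},bu)$. For fixed $b$, the two outer factors stay in slices. By multiplicativity, the map $(a,u)\mapsto(bab^{-1},bu)$ preserves $\Theta'$. Hence $b^*\sigma_{\Theta'}(\mathrm{Ad}_b\xi)=\sigma_{\Theta'}(\xi)$, and $\phi$ is equivariant. ∎

## 5. Proof of Theorem 2

Fix $z$ with compact stabilizer $B$. Apply Lemma 5, and identify $U_0$ with a neighbourhood of $y_0$ in $S$. Then apply Lemma 6 to $\Theta=\kappa^*\Omega$ and $\eta_U=\kappa_0^*\eta$. Choose a local primitive $\beta'$ of $\eta'$ vanishing at $\nu(y_0)$. We shrink to invariant neighbourhoods of $z$ whenever necessary.

### Step 1. A Hamiltonian thickening of $Z$

This step adapts the idea of the extended moduli spaces of [Hu, Je]. Since $\kappa_0$ is a submersion,
$$\hat M=\{(m,u,y)\in M\times U\times U_0:\mu(m)=\kappa_0(u)\}$$
is a manifold. The group $B$ acts on it by $b(m,u,y)=(\kappa(b,u)m,bu,by)$. Writing $m,u,y$ also for the projections, define
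$$\hat\omega=m^*\omega-u^*\beta-y^*(\gamma+\nu^*\beta'-\beta),\qquad\Phi=\phi(u)-\phi(y),\qquad\Delta=u-y\in W .$$
The maps $\Phi$ and $\Delta$ are equivariant. The form $\hat\omega$ is closed, by (D2), (D3) and $d\beta=\kappa_0^*\eta$.

On $B\ltimes\hat M$, conditions (D2) and (D3) give $\delta(m^*\omega)=(\mathrm{id}\times u)^*\Theta$ and $\delta(y^*\gamma)=(\mathrm{id}\times y)^*\Theta$. Also $\delta(y^*\nu^*\beta')=0$. Lemma 6 therefore gives
$$b^*\hat\omega=\hat\omega,\qquad\iota_{\xi_{\hat M}}\hat\omega=d\Phi^\xi . \tag{5.1}$$

Near $z$ we identify $Z$ with $\Delta^{-1}(0)$ by $(m,y)\mapsto(m,y,y)$. On this set $B$ acts through the arrows $\lambda(b,y)$. Pulled back by any smooth map into $Z$, the form $\hat\omega$ agrees with $\varpi-\nu^*\beta'$.

We have $\ker d\Delta_z=\mathsf T$ and $\hat\omega|_{\mathsf T}=\varpi|_{\mathsf T}$. By Lemma 4(2), $\rho_z(A_{y_0})$ is $B$-invariant. The induced action on $V$ is the one described in §2, and it preserves $\omega_V$ and $d\nu$.

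### Step 2. Solving the transverse equations

The image of $d\Delta_z$ is the invariant subspace
$$I=(d\kappa_0)^{-1}(\operatorname{im}d\mu+\operatorname{im}dj)\subset W .$$
Since $\xi_U(0)=0$ and $\kappa(b,0)=j(b)$, we have $d\phi^\xi_0=\kappa_0^*\sigma_\Omega(j\xi)$. By Lemma 4(3), $d\phi_0:W\to\mathfrak b^*$ is surjective with kernel $I$. So $u\mapsto(\mathrm{pr}_Iu,\phi(u))$ is a local diffeomorphism at $0$, where $\mathrm{pr}_I$ is the orthogonal projection. Consequently, near $z$,
$$\Delta=0\iff\mathrm{pr}_I\Delta=0\ \text{ and }\ \Phi=0, \tag{5.2}$$
and the two systems of equations generate the same ideal.

By Bochner linearization, choose an invariant submanifold $\Sigma\subset\hat M$ through $z$ with $T_z\Sigma\oplus\rho_z(A_{y_0})=T_z\hat M$. As $\rho_z(A_{y_0})\subset\ker d\Delta_z$, the map $\mathrm{pr}_I\Delta:\Sigma\to I$ is a submersion at $z$. Its zero set $X$ is an invariant submanifold with $T_zX=T_z\Sigma\cap\mathsf T\cong V$. By (5.2),
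$$Y:=Z\cap\Sigma=X\cap\Phi^{-1}(0).$$

### Step 3. Making $\Phi$ quadratic

Write $V=V^B\oplus V'$ as a representation. Invariant linear functionals vanish on $V'$. Hence
$$d\nu|_{V'}=0,\qquad\omega_V(V^B,V')=0. \tag{5.3}$$
By Lemma 4(2), $V'$ is then symplectic.

Identify $X$ equivariantly with a neighbourhood of $0$ in $V$, with differential the isomorphism above. By (5.1), $d\Phi$ vanishes along $V^B$, and so $\Phi$ does too.

For $p\in V^B$, let $\omega_p$ be the restriction of $\hat\omega$ to $\{p\}\times V'$. Let $\omega^0$ be the constant form $\omega_V|_{V'}$, and let $\theta_p$ be the radial primitive of $\omega_p-\omega^0$. For $0\le t\le1$, the forms $\omega^0+t(\omega_p-\omega^0)$ are nondegenerate near the origin of $V$. The Moser vector fields defined by $-\theta_p$ are invariant, depend smoothly on $p$, and vanish along $V^B$. Their time-one flow is an equivariant change of coordinates after which $\omega_p=\omega^0$ for all small $p$.

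On each fibre, $\Phi$ is now the moment map of $\omega^0$ that vanishes at the origin. Thus $\Phi|_X=\Phi_V$, and $Y$ is a neighbourhood of $0$ in
$$\Phi_V^{-1}(0)=V^B\times\Phi_{V'}^{-1}(0). \tag{5.4}$$

If $N'$ is a point, $\omega_V$ is nondegenerate by Lemma 4(2). In that case we apply the same argument to all of $V$, and obtain in addition $\hat\omega|_X=\omega_V$.

### Step 4. The orbit directions; proof of (a)

Choose a complement $Q$ to $\mathfrak b$ in $A_{y_0}$. Choose a smooth family of local bisections $c_q$ of $\mathcal K$, for small $q\in Q$, such that $c_0=1$ and the derivative of $q\mapsto c_q(y_0)$ at $0$ is the inclusion. These bisections act on $Z$ near $z$.

The map $(q,x)\mapsto c_q^{-1}x$ extends near $(0,z)$ from $Q\times Z$ to a smooth map $Q\times\hat M\to\hat M$. To see this, extend the action locally from the submanifold $\mathcal G\times_NM$ to $\mathcal G\times M$, and compose with a local retraction of $M\times U\times U_0$ onto $\hat M$.

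The $q$-derivative of the extension at $(0,z)$ is $-\rho_z|_Q$, an isomorphism onto a complement of $T_z\Sigma$. By the implicit function theorem, there is a smooth function $\mathsf q$ such that, for $x\in Z$ near $z$ and $q$ small,
$$c_q^{-1}x\in\Sigma\iff q=\mathsf q(x).$$
Therefore
$$\psi:Q\times Y\to Z,\qquad\psi(q,x)=c_qx \tag{5.5}$$
is a diffeomorphism between neighbourhoods of $(0,z)$ and $z$. Its inverse is $x\mapsto(\mathsf q(x),c_{\mathsf q(x)}^{-1}x)$. This proves the first assertion of (a).

If $\mathfrak b$ acts trivially on $V$, then $Y=X$. So $Z$ is a submanifold of dimension $\dim\mathsf T$ near $z$, and the intersection is clean by semicontinuity of rank. Conversely, if the intersection is clean, then $Y$ is a submanifold of $X$ of dimension $\dim V$. So $\Phi_V=0$, and $\mathfrak b$ acts trivially on the symplectic space $V'$, hence on $V$.

### Step 5. Proof of (c)

Assume that the action is proper. Local bisections act by local diffeomorphisms of $Z$, so $\pi$ is open. The orbit relation is closed by properness, so $\bar Z$ is Hausdorff.

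Consider the map
$$\tau:Q\times B\times U_0\to\mathcal K,\qquad\tau(q,b,y)=c_q(by)\,\lambda(b,y).$$
It satisfies $s\tau=y$ and $\tau(q,b,0)=c_q(y_0)b$. Since $A_{y_0}=Q\oplus\mathfrak b$, it is a diffeomorphism from a small neighbourhood of $0\times B\times0$ onto a neighbourhood $\mathcal U$ of $B$.

After shrinking $Y$, every arrow that carries a point of $Y$ into $Y$ lies in $\mathcal U$. Otherwise there would be $x_i\to z$ and $k_i\notin\mathcal U$ with $k_ix_i\to z$. By properness, a subsequence of $k_i$ would converge to an element of $B$, which is impossible.

If $\tau(q,b,y)$ carries $x\in Y$ to $x'\in Y$, then $\psi(q,bx)=\psi(0,x')$, so $q=0$. Thus $\lambda$ induces an isomorphism
$$B\ltimes Y\cong(\mathcal K\ltimes Z)|_Y . \tag{5.6}$$

It follows that $Y/B\to\bar Z$ is injective and preserves stabilizers. It is open by (5.5). Smooth functions on $\bar Z$ restrict to smooth invariant functions on $Y$. Conversely, a smooth invariant function $f$ on an invariant open subset of $Y$ extends $\mathcal K$-invariantly to the saturation of that subset. The extension equals $f\circ\mathrm{pr}_Y\circ\psi^{-1}$ near $Y$, and local bisections show that it is smooth everywhere. This proves (c).

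### Step 6. Proof of (d) and (e)

A compact Lie group is not isomorphic to a proper closed subgroup of itself. So in $Y/B$, the partition in (d) agrees locally with the partition by orbit types. By (5.4) and [SL], it is locally a Whitney stratification. By the product form (5.4), the closure of one stratum meets any other in an open and closed subset. This gives the frontier condition.

The stratum $\Lambda$ through $\pi(z)$ is locally $X^B$, an open subset of $V^B$. The inclusion $X^B\subset Z$ is a local section $e$ of $\pi$ over $\Lambda$. Any form as in (d) must equal $e^*\varpi$, which proves uniqueness.

Let $f$ and $k$ be smooth maps from a manifold to $Z$ and $\mathcal K$ such that $k\cdot f$ is defined. By (D2) and (D3),
$$(k\cdot f)^*\varpi-f^*\varpi=(jk)^*\Omega-(jk)^*\Omega=0. \tag{5.7}$$
Suppose that $\pi f$ takes values in the domain of $e$. Applying a local bisection and then $\psi^{-1}$, we can locally write $f=k\cdot f'$, with $k$ smooth and $f'$ a smooth map into $Y$. The stabilizers force $f'$ to take values in $X^B$, so $f'=e\pi f$. By (5.7), $f^*\varpi=(\pi f)^*e^*\varpi$. Hence the local forms $e^*\varpi$ glue to a form $\omega_\Lambda$ with the stated property.

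The two maps $Z\to N$ agree, so (D2) and (D3) give $d\omega_\Lambda=\nu^*\eta'$. At $\pi(z)$, the tangent space of $\Lambda$ with its form is $(V^B,\omega_V)$. By Lemma 4(1) and 4(2), the triple $(V,\omega_V,d\nu)$ satisfies (2.1) for $E'$. By (5.3) and nondegeneracy on $V'$, the solutions of $\iota_x\omega_V=\nu^*\alpha'$ on $V$ are exactly the solutions of the same equation on $V^B$. So (2.1) holds for $\Lambda$ at $\pi(z)$. Since $z$ was arbitrary, (d) follows.

Now let $N'$ be a point. Then $\hat\omega$ and $\varpi$ agree on each orbit type piece of $Y$. Applying (d) to the inclusions of these pieces shows that $Y/B\to\bar Z$ is symplectic on strata. By [SL], the stratum-wise bracket of two smooth functions is smooth in each chart. This proves (e).

### Step 7. Proof of (b)

Write $B$ as the complexification of a compact group $B_c$. We repeat Lemmas 5 and 6 and Steps 1–4 with $B_c$.

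By Lemma 4(3), $dj$ is injective on $\mathfrak b$. So $B_c\subset\mathcal K$ and $j(B_c)\subset\mathcal G$ are compact, totally real, real-analytic submanifolds. They therefore have Stein neighbourhoods [Gr]. In Lemma 5 we may thus embed $O$ holomorphically in $\mathbb C^k$ and choose $\mathcal N$ holomorphic. Then $r$, $\mathcal R$ and the charts are holomorphic, and we choose all subspaces complex. The resulting $\lambda$ and $\kappa$ are smooth, and holomorphic for each fixed $b$.

Consequently $\Theta_b$ and $\sigma_\Theta(\xi)$ are holomorphic. Averaging and radial primitives preserve holomorphy. So Lemma 6 gives a holomorphic form $\beta$ and a holomorphic map $\phi:U\to\operatorname{Hom}_{\mathbb R}(\mathfrak b_c,\mathbb C)=\mathfrak b^*$.

Steps 1–4 use only Bochner linearization, Moser's argument, local extensions and the implicit function theorem. All of these hold holomorphically. The equivalence (5.2) is an equality of ideals. The formulas for $\psi$ and its inverse hold for points with values in any complex space. So the isomorphism respects the non-reduced structures. ∎

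## 6. Proof of Theorem 3

Convergence in $Z^\circ$ implies convergence in $Z$, and $\mathcal K|_{S^\circ}=\mathcal K\times_SS^\circ$. So the action on each $Z^\circ$ is proper, and Theorem 2 applies to $\bar Z^\circ$. Define the bracket of two smooth functions on $\bar Z$ by computing it on each $\bar Z^\circ$. This is the only possible choice, and the Poisson identities hold once we know that the result is smooth.

Fix $z$. Lemmas 5 and 6 do not involve $\omega$ or $\gamma$, so $\hat M$, $\Phi$ and $\Delta$ are defined as before. Pull back the product of $L_M$ and the opposite of $L_S$ along the submersion $\hat M\to M\times S$, and gauge transform by $y^*\beta-u^*\beta$. We obtain an untwisted Dirac structure on $\hat M$. Its leaves are the components of the preimages of the $M^\circ\times S^\circ$, and their forms are given by the formula for $\hat\omega$. Equation (5.1) holds on each such preimage, so this Dirac structure is $B$-invariant.

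Let $I$ be the image under $d\Delta_z$ of the tangent space to the leaf through $z$. Lemma 4, applied to that pair of leaves, gives (5.2) as before. Choose $\Sigma\subset\hat M$ and define $X$ and $Y$ as in Step 2.

The equations defining $X$ have independent differentials already on the leaf through $z$. So $X$ is transverse to all leaves near $z$, and it inherits a Dirac structure. Its leaf form at $z$ is the nondegenerate form $\omega_V$, so this structure is Poisson near $z$. By (5.1), $\Phi$ is a moment map for it.

The proofs of (5.5) and (5.6) use no forms. They identify $Y/B=(X\cap\Phi^{-1}(0))/B$, with its smooth functions, with an open subset of $\bar Z$.

Let $X^\circ$ be the preimage in $X$ of any $M^\circ\times S^\circ$. It is a $B$-invariant union of symplectic leaves of $X$, and a Hamiltonian $B$-manifold. Bisections preserve the leaves, so (5.5) and (5.6) restrict to $Y\cap X^\circ$ and $Z^\circ$. As in Steps 5 and 6, $(Y\cap X^\circ)/B\to\bar Z^\circ$ is an open embedding of stratified symplectic spaces. Hence the bracket defined above is, in this chart, the restriction of the bracket of invariant extensions to $X$. In particular it is smooth. ∎

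## 7. Proof of Theorem 1

We construct a reduction datum with $\mathcal G=K\ltimes N$ and $\mathcal K=K\ltimes S$, where $j$ is the inclusion. We may assume that $S$ is connected and $Z$ is nonempty.

**Splittings.** By [LŠ, Lemma 2.1], $\mathfrak d\times N$ is exact along $\mu(M)$. The set where it is exact is open and $\mathfrak d$-invariant, so it contains $S$. We replace $N$ by this set.

The algebra $\mathfrak d'$ is transitive on $N'$. The stabilizer of $\nu(y)$ is the image of $\mathfrak c\cap\mathfrak d_y$, which is Lagrangian because the stabilizer $\mathfrak d_y$ is. So $\mathfrak d'\times N'$ is exact as well.

Choose isotropic splittings of both, with 3-forms $\eta$ and $\eta'$. Write $\zeta\in\mathfrak d$ as $\zeta_N+\sigma(\zeta)$. Let $E$ and $E'$ be the Dirac structures given by $\mathfrak h$ and $\mathfrak h'$. Then $R$ makes $M$ a Hamiltonian $E$-space, and $\iota_{\xi_M}\omega=\mu^*\sigma(\xi)$ for $\xi\in\mathfrak h$.

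**The form $\gamma$.** The map $\zeta\mapsto(\zeta,[\zeta])$ embeds $\mathfrak c$ as a Lagrangian subalgebra of $\mathfrak d\oplus\overline{\mathfrak d'}$. It defines a Dirac structure on $N\times N'$, and the graph of $\nu$ is an open subset of one of its leaves. The leaf form $\gamma\in\Omega^2(S)$ satisfies $d\gamma=j^*\eta-\nu^*\eta'$, and at each point of $S$ it identifies
$$\mathfrak c\cong\{(v,\alpha,\alpha'):\iota_v\gamma=j^*\alpha-\nu^*\alpha'\}. \tag{7.1}$$
Thus $C_y=\mathfrak h\cap\mathfrak c$. Once $\sigma_\Omega=\sigma|_{\mathfrak k}$, condition (D4) is the exact sequence
$$0\to\mathfrak k\to\mathfrak h\cap\mathfrak c\to\mathfrak h'\to0 .$$
Equation (7.1) also gives $\iota_{\xi_S}\gamma=j^*\sigma(\xi)$ for $\xi\in\mathfrak k$.

**The form $\Omega$.** We use two results of [BCWZ, Theorem 2.5 and §3].

* On a source-simply-connected groupoid, suppose that $\xi\mapsto\rho\xi+\sigma(\xi)$ has isotropic image and preserves brackets, for the $\eta$-twisted bracket. Then $\sigma=\sigma_\Omega$ for a multiplicative form $\Omega$ with $d\Omega=\delta\eta$.
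* On a source-connected groupoid, such a form is determined by $\sigma$ and $\eta$.

As $\mathfrak k$ is an isotropic subalgebra, we obtain $\Omega$ on $\tilde K\ltimes N$, where $\tilde K$ is the universal cover. We must show that it descends to $K\ltimes N$.

The slice forms satisfy $\Omega_{k'k}=k^*\Omega_{k'}+\Omega_k$. Therefore
$$k\cdot(v+\alpha)=k_*(v+\alpha+\iota_v\Omega_k) \tag{7.2}$$
is an action of $\tilde K$ on $TN\oplus T^*N$. Multiplicativity gives $\iota_{\xi^R}\Omega=t^*\sigma(\xi)$, so by Cartan's formula
$$\tfrac{d}{dt}\big|_{0}\,\Omega_{\exp t\xi}=d\sigma(\xi)+\iota_{\xi_N}\eta .$$
Hence the Lie derivative of sections under (7.2) is $[\![\xi,\cdot\,]\!]$. So (7.2) is the given action on $\mathfrak d\times N$, which factors through $K$. It follows that $\Omega_c=0$ for $c\in\ker(\tilde K\to K)$. Translation by $c$ pulls $\Omega$ back to $\Omega+t^*\Omega_c=\Omega$, so $\Omega$ descends.

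**Conclusion.** The uniqueness statement, applied on $K\ltimes M$ and on $K\ltimes S$, gives $\delta\omega=\mathrm{pr}_{\mathcal G}^*\Omega$ and $\delta\gamma=j^*\Omega$. So we have a reduction datum, and Theorem 2 together with (5.4) proves (1)–(3).

Finally, $R$ is the relation $w-\iota_w\omega+\mu^*\alpha\sim d\mu\,w+\alpha$. If (r2) holds, composing it with (7.1) and restricting to $Z$ gives
$$x-\iota_x\varpi+\nu^*\alpha'\sim d\nu\,x+\alpha' .$$
This is the relation that descends to the quotient in [LŠ, Theorem 3.1]. Its reduced 2-form pulls back to $\varpi$, so it agrees with ours. ∎

## 8. Quilted surfaces, and sharpness

Let $M=\prod_i\operatorname{Hom}(\Pi_1(\Sigma_i,V_i),G_i)$ be the exact quasi-Hamiltonian space of a collection of marked surfaces [LŠ, Theorem 1.2]. Let $\mathfrak l\subset\mathfrak d$ be any Lagrangian subalgebra and $S$ any $\mathfrak l$-orbit. This includes the coloured, quilted and branched surfaces of [LŠ, §§1.3–1.4]. Let $K\subset\prod_iG_i^{V_i}$ be the connected residual gauge group, with Lie algebra $\mathfrak l\cap\mathfrak h$.

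**Corollary 7.** *The space $\mu^{-1}(S)$ has at worst quadratic singularities at every connection with compact stabilizer in $K$. For complex groups and complex $\mathfrak l$, the same holds at every connection with reductive stabilizer. If $K$ acts properly, the whole moduli space $\mu^{-1}(S)/K$ is a stratified symplectic space.*

*Proof.* All the actions integrate to $K$, so Theorem 1 applies. In the complex case use the standard invariant holomorphic splitting, and construct $\Omega$ from its real and imaginary parts. By (7.2), $\Omega_k=0$ for all $k$. Together with $\iota_{\xi^R}\Omega=t^*\sigma(\xi)$, this shows that $\Omega$ is holomorphic. So Theorem 2(b) applies. ∎

**Example.** Let $G$ be a complex semisimple group, regarded as a real group with the imaginary part of the Killing form. The Lie algebra of a compact real form $G_c$ is Lagrangian. Colour the single boundary arc of a surface of genus $g\ge1$ by it. The moduli space is
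$$\Big\{(a_i,b_i)\in G^{2g}:\prod_i[a_i,b_i]\in G_c\Big\}\Big/G_c .$$
At the trivial connection, $B=G_c$ acts on $V=\mathfrak g^{2g}$ by the adjoint action. By Theorem 2(a) the intersection is not clean, so the theorems of [LŠ, BM, Ma] do not apply there. The ambient groupoid $G\ltimes G$ is not proper at the moment value either. By Corollary 7, the moduli space is nevertheless a stratified symplectic space.

**Sharpness.** Let $C$ be any closed subset of a compact symplectic manifold, and let $f$ be a smooth function with zero set $C$.

* The Hamiltonian $\mathbb R$-action with moment map $f^2$ is trivial on its zero level, so its reduced space is $C$. Hence the compactness and properness hypotheses in Theorems 1 and 2 cannot simply be dropped.
* Give the same manifold the zero Poisson structure, the trivial circle action and the moment map $f$. This action is proper, and the reduced space is again $C$. Hence exactness cannot be dropped from Theorem 1, and the partition in Theorem 3 cannot in general be replaced by a stratification.
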